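# Transversality and the complete web of heteroclinic rebellions in permutation equivariant systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic $S_N$-equivariant gradient vector fields on the standard representation of the symmetric group, with bifurcation parameter $\lambda$ and cubic coefficient $c$. Fiedler, Haugland, Kemeth, and Krischer described heteroclinic orbits among 2-cluster equilibria by formal rebel flows, in the limit $N\to\infty$. They left transversality open.

For $|c|\le 3/8$, every finite $N$, and all but finitely many $\lambda$, we prove that the flow is Morse–Smale. An explicit combinatorial rule then decides which of its 1-, 2-, and 3-cluster equilibria are connected. For arbitrary $c$ and large finite $N$, we realize the rebel flow lines by direct transverse heteroclinic orbits, with any number of rebels. For $c<-1$, $c\ne-3/2$, we also find connections for which transversality and dynamic transitivity fail. Globally coupled Stuart–Landau oscillators serve as an example.

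## 1 Introduction

Identical units with all-to-all coupling define differential equations which commute with the symmetric group $S_N$. Their simplest loss of synchrony takes place on the zero sum space
$$X_0=\{x\in\mathbb R^N:\langle x\rangle=0\},\qquad N\ge3 .$$
Brackets denote averages over the components, and $\widetilde{x_n^m}=x_n^m-\langle x^m\rangle$. Up to scaling and time reversal, the general nondegenerate cubic equivariant equation on $X_0$ is
$$-\dot x_n=(\lambda+c\langle x^2\rangle)\,x_n+\widetilde{x_n^2}+\widetilde{x_n^3}\,;\tag{1.1}$$
see [GS, FHKK]. Our time direction is opposite to that of [FHKK], so all arrows must be reversed for comparison.

Equation (1.1) is the downhill gradient flow of the energy
$$E=\big\langle\tfrac\lambda2x^2+\tfrac13x^3+\tfrac14x^4\big\rangle+\tfrac c4\langle x^2\rangle^2,$$
which is coercive for $c>-1$. We write $e\to e'$ if a heteroclinic orbit runs from the equilibrium $e$ to the equilibrium $e'$. These arrows form the *connection graph*. The flow is *Morse–Smale* if all equilibria are hyperbolic and all intersections $W^u(e)\cap W^s(e')$ are transverse in $X_0$.

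For equilibria and their stability we refer to [El, DS], and for related cluster bifurcations to [SBK]. The global study was begun by Fiedler, Haugland, Kemeth, and Krischer [FHKK]. At $N=\infty$ they follow a *rebel* cluster of negligible size which migrates between two large clusters. They encode the resulting drift by seven formal *rebel flows*, depending on $c$. Passing from a chain of rebellions to a direct connection requires transversality, which they state as an assumption. Connections with 3-cluster equilibria of general cluster sizes are not treated there.

For $c=0$, equation (1.1) is a mass conserving bistable equation from phase separation and viscoelasticity. Convergence to equilibrium for such equations is studied in [BS, PP]. Without the quadratic term, Berglund and Dutercq [BD] computed the Morse indices for $3\nmid N$. For even $N$ they also found the transition graph of minima and index one saddles.

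Automatic transversality is known for scalar parabolic equations and Jacobi systems [He, An, FO], where it comes from nodal properties. For the all-to-all Kuramoto model, Dai, Fiedler, and López-Nieto [DFL] proved transversality between equilibria with positive order parameter; see also [BMPRS]. I know of no such result for (1.1).

Our main result, theorem 6.1, holds for $|c|\le3/8$ and every $N$. Each component of an equilibrium is the lower, middle, or upper root of one cubic. This assigns a word $w\in\{-,0,+\}^N$ to the equilibrium. Each word carries at most two equilibria, $\mathsf A(w)$ and $\mathsf B(w)$. Except at finitely many $\lambda$, we prove:

- The flow is Morse–Smale.
- A connection can only replace letters $0$ by signs $\pm$.
- All such connections exist, with one exception. The connection $\mathsf A(w)\to\mathsf B(w')$ is blocked exactly if some equilibrium has as many minus signs as $w'$ and as many plus signs as $w$.

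Sections 2 and 3 treat cluster dynamics and equilibria. Section 4 proves transversality by a positivity property of the adjoint variational equation. Section 5 proves blocking and existence of rebellions. Section 6 collects the results and turns to other values of $c$. Section 7 addresses Stuart–Landau oscillators, and section 8 says what remains open.

We use three standard facts about hyperbolic equilibria.

- **(T1)** A heteroclinic orbit is nontransverse if and only if its adjoint variational equation has a nonzero bounded solution. Such solutions decay at both ends [Pm].
- **(T2)** Transverse connections $e\to e'\to e''$ imply $e\to e''$. In a dissipative Morse–Smale gradient flow, $e$ connects to every other equilibrium in the closure of $W^u(e)$ [Pa].
- **(T3)** For gradient flows on an absorbing ball, the Morse–Smale property and the connection graph persist under $C^1$-small perturbations [Pa].

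## 2 Cluster dynamics

In this section $c$ is arbitrary. Put
$$u_n=x_n+\tfrac13,\qquad V=\langle x^2\rangle,\qquad \kappa=1-3\lambda .$$
Then $\langle u\rangle=1/3$, and (1.1) becomes
$$\dot u_n=-F(t,u_n),\qquad F(t,v)=v^3-\mu v-\langle u^3-\mu u\rangle,\qquad \mu=\tfrac13\kappa-cV.\tag{2.1}$$
Given a solution $u(t)$, we call any solution of the scalar equation $\dot v=-F(t,v)$ a *test solution*. The components $u_n$ are examples. Distinct test solutions never cross. We write $F'=\partial_vF$.

Suppose $F$ has three distinct real roots $\xi_-<\xi_0<\xi_+$ at an equilibrium. Then $F'>0$ at the *outer roots* $\xi_\pm$, and $F'<0$ at the *middle root* $\xi_0$.

**2.1 Lemma.** *Consider a heteroclinic orbit between two such equilibria. Bounded test solutions converge to roots, for $t\to\pm\infty$. Exactly one test solution tends to a given outer root for $t\to-\infty$. Exactly one tends to the middle root for $t\to+\infty$.*

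*Proof.* Since $F(t,\cdot)$ converges, any level other than a limiting root is eventually crossed in one direction only. This proves convergence.

The specified roots are repelling in the specified time directions. A small interval around such a root is eventually left through both endpoints, so some test solution stays inside, by connectedness. The difference of two such solutions would grow exponentially. ∎

For three test solutions $u_-<u_0<u_+$ define
$$a=u_0-u_-,\quad b=u_+-u_0,\quad d=a+b,\quad y=a/d,\quad \sigma=u_-+u_0+u_+ .$$
Taking differences in (2.1) gives
$$\dot y=y(1-y)\,d\,\sigma,\qquad \dot d=-d\,G,\qquad \dot b=-b\,G_+,\tag{2.2}$$
where
$$G=u_-^2+u_-u_++u_+^2-\mu,\qquad G_+=\tfrac34(u_0+u_+)^2+\tfrac14b^2-\mu .$$

Now let $u_-,u_0,u_+$ carry the whole population, with weights $p,\ 1-p-q,\ q$. We allow real weights, including zero. Define
$$\begin{aligned}L(a,b)&=(1-3p)a+(3q-1)b,\\ Q(a,b)&=a^2+ab+b^2+3c\big(p(1-p)a^2+2pq\,ab+q(1-q)b^2\big).\end{aligned}\tag{2.3}$$
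The last parenthesis equals $V$. From $u_0=\frac13+pa-qb$ we obtain $\sigma=1-L(a,b)$, and (2.2) closes to a planar system for $(y,d)$. On the line $\sigma=0$,
$$3(u_-,u_0,u_+)=(-2a-b,\ a-b,\ a+2b),\qquad G=G_+=\tfrac13\big(Q(a,b)-\kappa\big).\tag{2.4}$$

## 3 Equilibria and their words

Throughout sections 3–5 we assume $|c|\le3/8$.

### An invariant region

Where $\mu>0$, we normalize
$$\ell=\sqrt{\mu/3},\qquad U=u/\ell,\qquad M=\langle U\rangle,\qquad f(U)=U^3-3U .$$
Let $\Omega$ be the open set of states with $\mu>0$ and $|U_n|<2$ for all $n$. The next lemma extends the persistence of stable phases, an idea from [Pe, NP], to time dependent $\mu$.

**3.1 Lemma.** *The set $\Omega$ is forward invariant. Along solutions in $\Omega$, a normalized test solution $W=v/\ell$ which starts in $(-2,2)$ stays there. It also preserves each of the inequalities $W<-1$, $W\le-1$, $W\ge1$, $W>1$ in forward time.*

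*Proof.* From $6\ell\dot\ell=-c\dot V$ we get $\dot\ell/\ell=\frac c3\ell^2\langle(U-M)f(U)\rangle$. Hence
$$\ell^{-2}\dot W=\Big\langle\big(1-\tfrac c3W(U-M)\big)f(U)\Big\rangle-f(W).$$
As long as $|W|,|U_n|\le2$, the factors $1-\frac c3W(U_n-M)$ are nonnegative and have average one. Moreover $|f|\le2$ on $[-2,2]$. Thus
$$-2-f(W)\le\ell^{-2}\dot W\le2-f(W).$$
Since $f(-1)=f(2)=2$ and $f(-2)=f(1)=-2$, comparison with constant solutions proves all claims. Note that $\ell=1/(3M)\ge1/6$ cannot degenerate. ∎

The definition of $\mu$ reads $9\kappa M^2=9+3c\operatorname{Var}U$. At a nontrivial equilibrium, $F$ has three real roots, counted with multiplicity. Hence $U\in[-2,2]^N$, $0<M<2$, and $\operatorname{Var}U\le4-M^2$. These imply $\kappa>1/4$. For $\lambda\ge1/4$, therefore, all solutions converge to $x=0$.

From now on let $\lambda<1/4$. The normalization maps $\Omega$ homeomorphically onto the zero set in $(-2,2)^N$ of
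$$\Theta(U)=3\sqrt\kappa\,M-\sqrt{9+3c\operatorname{Var}U}\,.$$
Its inverse is $u=U/(3M)$.

**3.2 Lemma.** *For any positive weights, $\Theta$ increases strictly with each $U_n\in[-2,2]$.*

*Proof.* The partial derivative has the sign of
$$\sqrt\kappa-\frac{c\,(U_n-M)}{\sqrt{9+3c\operatorname{Var}U}}\,.$$
Here $\sqrt\kappa>1/2$. The fraction is at most $1/2$, because
$$4c^2(U_n-M)^2-3c\operatorname{Var}U\le\tfrac9{16}(2+|M|)^2+\tfrac98(4-M^2)=9-\tfrac9{16}(2-|M|)^2\le9.\qquad∎$$

### Equilibria and Morse indices

For $0\le y\le1$ define
$$H_{p,q}(y)=\sqrt{Q(y,1-y)}-\sqrt\kappa\,L(y,1-y).\tag{3.1}$$
The ordered real root triples of the equations $f=\mathrm{const}$ are
$$(-1-y,\ 2y-1,\ 2-y)/\rho,\qquad \rho=\sqrt{1-y+y^2}.\tag{3.2}$$
With weights $p,\ 1-p-q,\ q$, such a triple has $\Theta=-3H_{p,q}(y)/\rho$. We record three properties.

- **(H1)** $H_{p,q}$ is strictly convex.
- **(H2)** $H_{p,q}(y)$ is nondecreasing in $p$ and nonincreasing in $q$.
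- **(H3)** $H_{p,q}(0)$ depends only on $q$, and $H_{p,q}(1)$ only on $p$.

For (H1), note that $3V\le a^2+ab+b^2$ for all real $a,b$, so that $Q$ is positive definite. Property (H2) follows from lemma 3.2, and (H3) from (2.3).

A word $w\in\{-,0,+\}^N$ with letter counts $N_-,N_0,N_+$ has *fractions* $(p,q)=(N_-/N,N_+/N)$. We call $\lambda$ *regular* if, for all such fractions, the zeros of $H_{p,q}$ in $[0,1]$ are simple and differ from $0$ and $1$. Each pair $(p,q)$ excludes at most three values of $\lambda$: one for each endpoint, and one where $\sqrt\kappa$ is the minimum of $\sqrt Q/L$ on $\{L>0\}$. We assume regular $\lambda$ until the end of section 5.

By (3.2), equilibria correspond bijectively to pairs of a word $w$ and a zero $y$ of its function $H=H_{p,q}$. The letters select the roots. This includes $x=0$, whose cubic $x(x^2+x+\lambda)$ has real roots. All equilibria lie in $\Omega$, and the letters $-,0,+$ mean
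$$U_n<-1,\qquad |U_n|<1,\qquad U_n>1,$$
respectively.

We denote the equilibrium by $\mathsf A(w)$ if $H'(y)<0$, and by $\mathsf B(w)$ if $H'(y)>0$. By (H1),
$$\mathsf A(w)\text{ exists}\iff\min H<0<H(0),\qquad \mathsf B(w)\text{ exists}\iff\min H<0<H(1).\tag{3.3}$$
We call $(p,q)$ *vacant* if neither exists.

Write $w'\preceq w$ if $w'$ arises from $w$ by replacing some, or none, of its letters $0$ by signs. By lemma 3.1,
$$e\to e'\quad\Longrightarrow\quad w'\preceq w\tag{3.4}$$
for the words of $e$ and $e'$.

A *cluster space* is a subspace defined by equality of the components within each block of a partition of $\{1,\dots,N\}$. Cluster spaces are flow invariant.

**3.3 Lemma.** *All equilibria are hyperbolic, and $\mathsf A(w)$ requires $N_0\ge1$. Consider a cluster space which contains the equilibrium, and in which the letters $0$ occupy $k$ blocks. There $\mathsf A(w)$ has $k-1$ unstable dimensions, and $\mathsf B(w)$ has $k$. In particular the Morse indices in $X_0$ are $N_0-1$ and $N_0$.*

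*Proof.* The linearization of (1.1) is $-\mathcal H$, with the symmetric operator
$$\mathcal Hv=F'(u)v-\langle F'(u)v\rangle+2c\langle xv\rangle x.\tag{3.5}$$
Zero sum vectors supported on the letter $j$ have eigenvalue $-F'(\xi_j)$. It remains to consider vectors which are constant on each letter. Their eigenvalues are those of the planar system (2.2), after removing one eigenvalue $-F'(\xi_j)$ for each absent letter $j$.

Since $\sigma=1-d\,L(y,1-y)$, the planar Jacobian determinant equals
$$-y(1-y)\,d^2\,L(y,1-y)\ \frac{\mathrm d}{\mathrm dy}\big(G|_{\sigma=0}\big).$$
By (2.4), $G|_{\sigma=0}$ is a positive multiple of $H$. The determinant is therefore positive at $\mathsf A(w)$ and negative at $\mathsf B(w)$.

One planar eigenvalue is always negative. If an outer letter is absent, that letter supplies it. Otherwise the vector $v=(-1/p,0,1/q)$ satisfies
$$\langle v\,\mathcal Hv\rangle=d\,(a/p+b/q+2cd)>0 .$$
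So $\mathsf A(w)$ is a planar sink and $\mathsf B(w)$ is a planar saddle. If $N_0=0$, the absent middle letter supplies a positive planar eigenvalue. This excludes $\mathsf A(w)$ and leaves $\mathsf B(w)$ stable. ∎

## 4 Transversality

By (3.5), the adjoint variational equation $\dot\psi=\mathcal H(t)\psi$ on $X_0$ reads
$$\dot\psi_n=F'(t,u_n)\psi_n-R_n(\psi),\qquad R_n(\psi)=\ell^2\big\langle\psi\,(3U^2-\varepsilon_nU)\big\rangle,\tag{4.1}$$
where $\varepsilon_n=2c(U_n-M)$. In $\Omega$ we have $|\varepsilon_n|\le3$.

The coupling $R_n$ has no useful sign in general. It acquires one on the orthogonal complement of the flow direction.

**4.1 Lemma.** *Let $u\in\Omega$, let $U_0\in(-1,1)$, and put $Z=\{j:U_j=U_0\}$. Suppose that*
$$\langle\psi\rangle=\langle\psi f(U)\rangle=0,$$
*and that the $\psi_j$ with $j\notin Z$ are nonnegative and not all zero. Then $R_n(\psi)>0$ for all $n$.*

*Proof.* Fix $\varepsilon=\varepsilon_n$ and put
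$$\Phi(U)=3U^2-\varepsilon U+\vartheta f(U),\qquad \vartheta=\frac{6U_0-\varepsilon}{3(1-U_0^2)} .$$
The two constraints give $R_n=\ell^2\langle\psi\,(\Phi(U)-\Phi(U_0))\rangle$. Our choice of $\vartheta$ makes $\Phi'(U_0)=0$, so
$$\Phi(U)-\Phi(U_0)=(U-U_0)^2\big(3+\vartheta(U+2U_0)\big).$$
The last factor is affine in $U$. Its values at $U=\pm2$ are
$$\frac{9\pm3U_0\mp2\varepsilon}{3(1\mp U_0)}>0 .$$
Hence $\Phi(U_j)>\Phi(U_0)$ for all $j\notin Z$. ∎

**4.2 Proposition.** *Every heteroclinic orbit is transverse.*

*Proof.* Suppose $\psi\neq0$ is a bounded solution of (4.1), along an orbit from $e$ to $e'$ with words $w,w'$. The product $\langle\psi\dot u\rangle$ is constant and tends to zero. Therefore $\langle\psi f(U)\rangle=0$ for all $t$.

Let $Z=\{n:w'_n=0\}$. By lemma 2.1, the components in $Z$ equal one test solution $u_0(t)$. By lemma 3.1, $|U_0(t)|<1$ and thus $F'(t,u_0)<0$ for all $t$. Differences $\phi=\psi_n-\psi_{n'}$ within $Z$ solve $\dot\phi=F'(t,u_0)\phi$ and decay for $t\to-\infty$. They must vanish. Hence $\psi(t)$ lies in the cluster space $Y$ of vectors which are constant on $Z$.

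If $Z$ is empty or $e'=\mathsf A(w')$, then $\mathcal H(e')$ is positive definite on $Y$, by lemma 3.3. This contradicts decay of $\psi$ for $t\to+\infty$.

So $e'=\mathsf B(w')$, $Z$ is nonempty, and $\mathcal H(e')|_Y$ has exactly one negative eigenvalue. Use $(\psi_n)_{n\notin Z}$ as coordinates on $Y$. At $e'$ the vector $f(U)$ is constant, so lemma 4.1 applies to every coordinate vector. Consequently $-\mathcal H(e')|_Y$ has positive off-diagonal entries. By the Perron–Frobenius theorem, the eigenvector of its largest eigenvalue has strictly positive coordinates.

The line of decaying solutions converges to this eigendirection for $t\to+\infty$; see [Co]. After a change of sign, therefore,
$$\psi_n(t)>0\qquad\text{for all }n\notin Z\tag{4.2}$$
and all large $t$. In fact (4.2) holds for all real $t$. At a last time of failure, some coordinate would satisfy $\psi_n=0$ and $\dot\psi_n\ge0$, whereas lemma 4.1 gives $\dot\psi_n=-R_n<0$.

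If $w\ne w'$, then (3.4) provides $n\notin Z$ with $w_n=0$. Near $t=-\infty$ we have $F'(t,u_n)<0$. Hence $\psi_n$ is positive and decreasing there, which contradicts decay for $t\to-\infty$.

If $w=w'$, then $e=\mathsf A(w)$. By lemma 2.1 the orbit lies in the cluster space with one block for each letter. There $e$ is a sink, again a contradiction. Now (T1) proves the claim. ∎

## 5 Rebellions and blocking

In this section, $w$ and $w'$ have fractions $(p,q)$ and $(p',q')$.

### Blocking

**5.1 Proposition.** *If $\mathsf A(w)\to\mathsf B(w')$, then $(p',q)$ is vacant.*

*Proof.* Suppose not. By (H3) and (3.3), $H_{p',q}$ is positive at both endpoints. It therefore has two zeros. Fix $y^*$ between them.

Starred quantities will refer to the configuration with weights $p',\ 1-p'-q,\ q$, with $y=y^*$, and with $\sigma=0$. It exists because $H<0$ forces $L>0$. By (2.4), $G_+^*<0$. We will trap the orbit in the region
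$$y<y^*,\qquad b>b^*.\tag{5.1}$$

*Step 1: boundary estimates.* Consider any weighted population with mean $1/3$, and three marked values $u_-<u_0<u_+$. Call these data *admissible* if $u_0+u_+\ge0$, and if the population splits into parts of weights $p',\ 1-p'-q,\ q$ which lie in $[u_-,u_0]$, $[u_0,u_+]$, $\{u_+\}$, respectively. For admissible data we claim
$$y=y^*,\ b>b^*\ \Longrightarrow\ \sigma<0;\qquad\qquad y\le y^*,\ b=b^*\ \Longrightarrow\ G_+<0.\tag{5.2}$$

The first claim follows from $\frac13\ge u_0-p'a+qb$. Indeed this gives
$$\sigma\le1-(1-3p')a-(3q-1)b=1-b/b^*.$$

For the second claim, match the three parts with the three starred clusters. Put
$$\delta=(u-u_0)-(u^*-u_0^*),\qquad \Delta=\langle\delta\rangle=u_0^*-u_0,\qquad s=2a^*+b^* .$$
Since $a\le a^*$, the values of $\delta$ on the three parts lie in $[0,a^*]$, $[0,b^*]$, $\{0\}$. From $u_0^*+u_+^*=s/3$ we compute
$$G_+-G_+^*=\Delta(3\Delta-s)+c(V-V^*),\qquad V-V^*=2\langle x^*\delta\rangle+\langle\delta^2\rangle-\Delta^2.\tag{5.3}$$
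The inequalities $u_0+u_+\ge0$ and $u_+\ge1/3$ yield
$$6\Delta\le s,\qquad 3\Delta\le a^*+2b^*-1\le2s-1.\tag{5.4}$$
We show $G_+\le G_+^*$ in three cases.

If $c\ge0$, use
$$V-V^*\le\langle\delta(2x^*+\delta)\rangle\le(x_0^*+x_+^*)\Delta\le s\Delta/3 .$$
If $c<0$ and $s\ge1$, use $x^*\ge x_-^*=-(1+s)/3$, which gives
$$V^*-V\le\tfrac23(1+s)\Delta\le\tfrac43s\Delta .$$
In both cases $c(V-V^*)\le s\Delta/2$. By (5.3) and (5.4), this suffices.

If $c<0$ and $s<1$, then $(1-3p')a^*+(3q-1)b^*=1$ forces $q>2/3$. Since $\delta$ vanishes on weight $q$, Cauchy–Schwarz gives $\langle\delta^2\rangle\ge3\Delta^2$. Hence $V^*-V\le\frac23\Delta(1+s-3\Delta)$, and
$$G_+-G_+^*\le\tfrac14\Delta\,(1-3s+9\Delta)\le0 .$$
The last inequality is the sum of the two bounds (5.4). This proves (5.2).

*Step 2: the source satisfies (5.1).* For fractions $(p',q)$, the line $\sigma=0$ is given by
$$1/b=3q-1+(1-3p')\,y/(1-y).$$
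If $p'\ge1/3$, then $b$ is nondecreasing and $a$ is increasing in $y$. Since $Q$ has positive coefficients, $Q=\kappa$ could hold at most once. Hence $p'<1/3$, and the left zero of $H_{p',q}$ has $b>b^*$.

Now decrease $\tilde p$ from $p'$ to $p$. By (H2) and (H3),
$$H_{\tilde p,q}(0)>0>H_{\tilde p,q}(y^*).$$
The left zero therefore moves continuously in $(0,y^*)$. Its stationary configuration is admissible, by (2.4), and has $G_+=0$. By (5.2) it never reaches $b=b^*$. At $\tilde p=p$ it is $\mathsf A(w)$.

*Step 3: the orbit stays in (5.1).* Let $u_\pm(t)$ be the test solutions which emanate from the outer roots of the source. Let $u_0(t)$ tend to the middle root of the target. By lemmas 2.1 and 3.1 they satisfy
$$U_-<-1<U_0<1<U_+$$
for all $t$, and they converge to the three roots at both ends.

Components with $w'_n=-$ lie in $[u_-,u_0]$. Those with $w_n=+$ equal $u_+$. The others lie in $[u_0,u_+]$. So the data are always admissible. By step 2 they satisfy (5.1) near $t=-\infty$. By (2.2) and (5.2), they cannot leave that region.

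On the other hand, $H_{p',q'}(y^*)\le H_{p',q}(y^*)<0$. The target $\mathsf B(w')$ therefore has $y>y^*$, a contradiction. ∎

### Existence of rebellions

Split the letters $0$ of $w$ into nonempty blocks $Z_1,\dots,Z_k$, with $k\le3$. Together with the minus set and the plus set of $w$, they define a cluster space. Let $\mathcal C$ be its part in $\Omega$ where
$$U<-1\text{ on the minus set},\qquad U>1\text{ on the plus set},\qquad u_{Z_1}\le\dots\le u_{Z_k}.$$
Orbits in $\mathcal C$ stay there and converge to equilibria in $\mathcal C$. We abbreviate their words by the letters on $Z_1,\dots,Z_k$, which are nondecreasing. For example $w$ becomes $00$ when $k=2$.

**5.2 Lemma.** *Let $e\in\mathcal C$ be an equilibrium, and let $\Gamma\subset(\mathcal C\cap W^u(e))\setminus\{e\}$ be a compact arc. Suppose a block $Z$ has final letter $+$ on the orbit of exactly one endpoint of $\Gamma$. Then $e\to e''$ for an equilibrium $e''\in\mathcal C$ such that $Z$ has letter $0$ at $e''$, and some orbit in $\mathcal C$ from $e''$ changes this letter to $+$.*

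*Proof.* The $\omega$-limit set of the set $\Gamma$ is compact, connected, and invariant. It lies in $\mathcal C$, by lemma 3.1, and in the closure of $W^u(e)$. It omits $e$, because the energy has dropped.

On this set $U_Z$ takes values on both sides of $1$. So $U_Z=1$ at some point. By lemma 3.1, the orbit of that point changes the letter of $Z$ from $0$ to $+$. Let $e''$ be its source, and apply (T2). ∎

**5.3 Proposition.** *Let $e\ne e'$ be equilibria with words $w'\preceq w$. In case $e=\mathsf A(w)$, $e'=\mathsf B(w')$, assume that $(p',q)$ is vacant. Then $e\to e'$.*

*Proof.* All existence claims for equilibria below follow from (3.3), (H2), and (H3).

*Step 1: source $\mathsf B(0)$, with $k=1$.* The equilibrium $\mathsf B(+)$ exists. If $H_{p,q}(0)<0$, then $\mathsf B(-)$ exists and $\mathsf A(0)$ does not. If $H_{p,q}(0)>0$, then $\mathsf A(0)$ exists. In that case $\mathsf B(-)$ does not, since it would be accompanied by $\mathsf A(-)$, contrary to lemma 3.3. Thus $\mathcal C$ contains one saddle and exactly two sinks.

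Moreover $\mathcal C$ is connected. It is the nonempty zero set of $\Theta$ in an open box, with one interval for each cluster. Identify each interval increasingly with $\mathbb R$. Every line parallel to the diagonal then runs from the lower corner of the box to the upper corner. By lemma 3.2 it meets $\Theta=0$ exactly once. So $\mathcal C$ is a continuous graph over a hyperplane.

Suppose both unstable branches of the saddle had the same limit. The basin of that sink, together with the stable manifold of the saddle, would be open. So would its complement, the other basin. This contradicts connectedness. Hence $\mathsf B(0)$ connects to both sinks.

*Step 2: source $\mathsf A(00)$, with $k=2$.* Exactly one unstable branch lies in $\mathcal C$. It has $u_{Z_1}<u_{Z_2}$, so lemma 2.1 excludes the final word $00$. Proposition 5.1 excludes targets of type $\mathsf B$ with $p'=p$ or $q'=q$. The limit is therefore one of
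$$\mathsf A(0+),\qquad \mathsf A(-0),\qquad \mathsf B(-+).\tag{5.5}$$

Let $\hat p=p+|Z_1|/N$. If $\mathsf A(0+)$ exists, then $H_{\hat p,1-\hat p}(0)>0$. Since $\mathsf A(-+)$ cannot exist, this implies
$$0<H_{\hat p,1-\hat p}\le H_{\hat p,q}\qquad\text{on }[0,1].$$
The other two candidates are then absent. If $\mathsf A(-0)$ exists, proposition 5.1 blocks $\mathsf B(-+)$.

Consequently the limit is whichever of $\mathsf A(0+)$, $\mathsf A(-0)$ exists. If neither exists, it is $\mathsf B(-+)$.

*Step 3: $\mathsf B(w)\to\mathsf B(w')$, when all new signs are equal.* If $w'$ has no letter $0$, step 1 applies. Otherwise take $k=2$, with $e=\mathsf B(00)$ and with $e'=\mathsf B(0+)$ or $\mathsf B(-0)$. Let $Z$ be the block which keeps its letter $0$.

In the cluster space, the local unstable manifold of $e$ is a disk. It meets the wall $u_{Z_1}=u_{Z_2}$ transversely, in the two branches of step 1. A half circle in $\mathcal C$ joins these branches, and lemma 5.2 provides $e''$. The candidates are $\mathsf A(00)$, $\mathsf A(w')$, and $e'$.

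The equilibrium $\mathsf A(w')$ is a sink in the cluster space. The branch from $\mathsf A(00)$ never gives the letter $+$ to $Z_1$, by (5.5). If $Z=Z_2$, existence of $\mathsf A(00)$ and $\mathsf B(-0)$ implies that of $\mathsf A(-0)$, and the branch ends there. Hence $e''=e'$.

*Step 4: $\mathsf A(w)\to\mathsf B(w')$.* Vacancy implies $p'>p$ and $q'>q$. If $w'$ has no letter $0$, take $k=2$ and $e'=\mathsf B(-+)$. Then $\mathsf A(-0)$ is absent by vacancy, and $\mathsf A(0+)$ is absent because $e'$ exists. Step 2 gives $e\to e'$.

Otherwise take $k=3$, with $e=\mathsf A(000)$ and $e'=\mathsf B(-0+)$. The local unstable disk of $e$ is a graph over the two gaps between the blocks. So $\mathcal C$ cuts out a sector, bounded by two branches as in step 2.

On the branch $u_{Z_2}=u_{Z_3}$, the block $Z_2$ acquires the letter $+$, since the word $-00$ is vacant. On the branch $u_{Z_1}=u_{Z_2}$ it does not, by (5.5). Apply lemma 5.2 with $Z=Z_2$.

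The word $-00$ carries no candidate for $e''$. Proposition 5.1 excludes $\mathsf B(000)$ and $\mathsf B(00+)$. The equilibrium $\mathsf A(-0+)$ is a sink in the cluster space. If $\mathsf A(00+)$ exists, then so does $\mathsf A(-0+)$, and the only branch from $\mathsf A(00+)$ in $\mathcal C$ ends there, by step 2. Again $e''=e'$.

*Step 5: concatenation.* In the remaining cases, let $\hat w$ have the minus signs of $w$ and the plus signs of $w'$. If $e'$ has type $\mathsf A$, then $\mathsf A(\hat w)$ exists. If $e$ has type $\mathsf B$, then $\mathsf B(\hat w)$ exists. Omitting repetitions, steps 1–3 provide the chains
$$\begin{gathered}\mathsf A(w)\to\mathsf A(\hat w)\to\mathsf A(w'),\qquad \mathsf B(w)\to\mathsf B(\hat w)\to\mathsf B(w'),\\ \mathsf B(w)\to\mathsf B(\hat w)\to\mathsf A(\hat w)\to\mathsf A(w').\end{gathered}$$
Proposition 4.2 and (T2) complete the proof. ∎

## 6 Results

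### The complete web for $|c|\le3/8$

**6.1 Theorem.** *Let $N\ge3$ and $|c|\le3/8$. For $\lambda\ge1/4$, all solutions of (1.1) converge to $x=0$. For regular $\lambda<1/4$, the following hold.*

1. *The equilibria are the $\mathsf A(w)$ and $\mathsf B(w)$ given by (3.3). Their Morse indices are $N_0-1$ and $N_0$.*
2. *The flow is Morse–Smale.*
3. *Distinct equilibria $e,e'$ with words $w,w'$ satisfy $e\to e'$ if and only if $w'\preceq w$ and, in case $e=\mathsf A(w)$ and $e'=\mathsf B(w')$, the pair $\big(N_-(w')/N,\ N_+(w)/N\big)$ is vacant.*

*Proof.* The first claim and item 1 were shown in section 3. Item 2 follows from lemma 3.3 and proposition 4.2. Item 3 combines (3.4) with propositions 5.1 and 5.3. ∎

Each condition only requires solving the quadratic equation $Q(y,1-y)=\kappa L(y,1-y)^2$, subject to $L>0$.

The 2-clusters without letter $-$, $0$, or $+$ form regions 1, 2, and 3 of [FHKK, section 5], respectively. Region 2 is their blocking region. Theorem 6.1 shows that rebel clusters of any size can follow a branch in regions 1 and 3, for every $N$. It also decides which rebellions enter the blocking region.

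For example, take $c=0$, $N=6$, and regular $\lambda\in(-1,0)$. The 2-clusters $\mathsf A(000{+}{+}{+})$ and $\mathsf B({-}{+}{+}{+}{+}{+})$ exist throughout, with Morse indices $2$ and $0$. Here
$$H_{1/6,\,1/2}(y)=\sqrt{1-y+y^2}-\tfrac12\sqrt\kappa .$$
So they are connected for $\lambda>-2/3$. For $\lambda<-2/3$ the connection is blocked by a pair of 3-clusters with sizes $(1,2,3)$.

### All $c>-1$, for large negative $\lambda$

**6.2 Theorem.** *Let $c>-1$ and $3\nmid N$. For all sufficiently negative $\lambda$, the flow (1.1) is Morse–Smale. Its equilibria correspond bijectively to the words with $N_-,N_+<N/3$ or $N_-,N_+>N/3$. Distinct equilibria satisfy $e\to e'$ if and only if $w'\preceq w$.*

*Proof.* With $\eta=|\lambda|^{-1/2}$, rescaling turns (1.1) into
$$-\dot x_n=(-1+cV)x_n+\eta\,\widetilde{x_n^2}+\widetilde{x_n^3}.$$

First let $c=\eta=0$. This is (2.1) with $u=x$, $\mu=1$, and mean zero. Now $\sigma=-d\,L(y,1-y)$, and equilibria correspond to zeros of $L(y,1-y)$. Since $p,q\ne1/3$, these zeros are simple and interior. They occur exactly for the stated words.

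At such a zero we have $\partial_d\sigma=0<\partial_dG$, so the planar determinant has the sign of $\frac{\mathrm d}{\mathrm dy}L(y,1-y)$. Thus lemma 3.3 holds with $-L$ in place of $H$. The proofs of lemma 3.1, now with constant $\ell$, and of section 4 are unchanged. Hence this flow is Morse–Smale.

Next let $\eta=0$ and $c>-1$. Write $x=\sqrt V\omega$ with $\langle\omega^2\rangle=1$, and divide the vector field by $V$:
$$\omega'=-\widetilde{\omega^3}+\langle\omega^4\rangle\omega,\qquad V'=2-2\big(c+\langle\omega^4\rangle\big)V .$$
The sphere flow does not depend on $c$. The fibers contract uniformly, because $c+\langle\omega^4\rangle\ge c+1>0$. Stable manifolds are therefore cylinders over those of the sphere flow, and unstable manifolds are graphs over those of the sphere flow. The origin is a source which connects radially to every other equilibrium. So neither transversality nor the connection graph depends on $c$.

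By (T3), the flow remains Morse–Smale for small $\eta$, and its graph equals that for $c=0$ and small $\eta>0$. There theorem 6.1 applies. Blocking does not occur, since pairs $(p',q)$ with $q<1/3<p'$ are vacant. ∎

### The rebel flows, for arbitrary $c$

Let a set $P$ of size $qN$ form the upper cluster of a 2-cluster state. Then $x_n=(1-q)d$ on $P$ and $x_n=-qd$ elsewhere, with $d>0$. The gap satisfies $\dot d=-d\,g(q,d)$, where
$$g(q,d)=\lambda+(1-2q)d+r(q)d^2,\qquad r(q)=1+(c-3)q(1-q).\tag{6.1}$$
At an equilibrium, the third root of $F$ has position
$$\theta=3q-1-1/d$$
in the affine coordinate which places the two clusters at $0$ and $1$.

A *rebel arc* is a continuous function $d=D(q)>0$ on a compact interval $J\subset(0,1)$, along which
$$g=0,\qquad \partial_dg\neq0,\qquad \theta\notin[0,1].$$
These are the compact pieces of the rebel flow lines of [FHKK], between saddle-node and blocking curves. Let $e_P$ denote the equilibrium on the arc with upper cluster $P$. It is hyperbolic.

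**6.3 Theorem.** *Fix any $c,\lambda$ and a rebel arc. Let $N$ be sufficiently large, and let $|P|/N,\ |P'|/N\in J$. If $\theta<0$, then $e_P\to e_{P'}$ if and only if $P\subsetneq P'$. If $\theta>1$, the same holds with $P\supsetneq P'$. All these heteroclinic orbits are transverse in $X_0$.*

*Proof.* We treat $\theta<0$, where the upper cluster is an outer root and the lower cluster is the middle root. For $\theta>1$ their roles are exchanged.

Consider any connection. By lemma 2.1, the components in $P$ coincide for all time. They exceed all others, so $P\subsetneq P'$. Likewise, the components outside $P'$ coincide.

Let $\psi$ be a bounded adjoint solution. Differences of its components within $P$, or within the complement of $P'$, solve $\dot\phi=F'\phi$. Here $F'$ has the same nonzero limiting sign at both ends, so the differences vanish. Thus $\psi$ lies in the cluster space $Y$ of vectors which are constant on each of these two sets.

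Apart from the radial eigenvalue $d\,\partial_dg$, the operator $\mathcal H|_Y$ is negative at the source and positive at the target. The radial eigenvalue has the same sign at both. If it is positive, decay for $t\to+\infty$ forces $\psi=0$. If it is negative, decay for $t\to-\infty$ does. This proves transversality.

By (T2), it remains to construct single rebellions. Consider the planar system (2.2) with weights $1-q-\frac1N,\ \frac1N,\ q$, where $q,\ q+\frac1N\in J$. Uniformly in $q$, and locally in $C^1$,
$$G=g(q,d)+O(1/N),\qquad \sigma=d\,(y-\theta)+O(1/N).$$
Fix a small $\delta>0$, independent of $q$, and take $N$ large. On the rectangle $0\le y\le1$, $|d-D(q)|\le\delta$ we then have $\sigma>0$. Its only equilibria are $(0,D(q))$ and $(1,D(q+\frac1N))$.

If $\partial_dg>0$, the rectangle is forward invariant. The unstable branch of the first equilibrium enters it and must end at the second. If $\partial_dg<0$, the rectangle is backward invariant, and the stable branch of the second equilibrium comes from the first. ∎

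The rebel set in theorem 6.3 may be a positive fraction of the population.

### Failure of transversality for $c<-1$

**6.4 Theorem.** *Let $c<-1$ and $c\ne-3/2$. For each $\lambda$ in some open interval, and all sufficiently large $N$, there are hyperbolic 2-cluster equilibria $e\to e'\to e''$ such that the first connection is nontransverse and $e\not\to e''$.*

*Proof.* The function $r$ in (6.1) has zeros $q_c<1/2<1-q_c$. Since $r(1/3)=(3+2c)/9$, we have $q_c>1/3$ for $c>-3/2$, and $q_c<1/3$ for $c<-3/2$.

In the first case choose $q$ slightly above $q_c$. In the second choose $q$ slightly above $1-q_c$. Then take $\lambda$ small, with the sign of $2q-1$. Now $g$ has two simple positive zeros. The small one is near $\lambda/(2q-1)$ and has $\theta<0$. The large one is near $(2q-1)/r(q)$, with $\theta$ near $3q-1$. Thus it has $0<\theta<1$ in the first case, and $\theta>1$ in the second. These conditions are open, so we may take $qN$ to be an integer, for large $N$.

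In the first case $g>0$ between the zeros, and $d$ decreases from the large zero to the small one. In the second case $d$ increases from the small zero to the large one. Either way we obtain $e\to e'$, along which one cluster $K$ passes from an outer root to the middle root.

Take a nonzero vector with zero sum and support in $K$. Multiplied by $\exp\int_0^tF'(\tau,u_K)\,\mathrm d\tau$, it is a bounded adjoint solution. So the orbit is nontransverse.

The target $e'$ lies inside a rebel arc. Theorem 6.3 provides a connection $e'\to e''$ which splits $K$. By lemma 2.1, no connection from $e$ splits $K$. ∎

## 7 Example: Stuart–Landau oscillators with global coupling

Transversality allows us to remove the cubic truncation. Consider a smooth family on $X_0$,
$$\dot x_n=k_1x_n+k_2\widetilde{x_n^2}+k_3\widetilde{x_n^3}+k_4\langle x^2\rangle x_n+O(|x|^4),$$
near a parameter point where $k_1=k_2=0$, $k_3<0$, and $k_4/k_3=c$. Let the parameters approach that point with $k_2\ne0$ and $k_1k_3/k_2^2\to\lambda$. Scale $x$ by $k_2/k_3$ and time by $|k_3|/k_2^2$. The family then converges to (1.1), in $C^1$ on bounded sets.

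If $(c,\lambda,N)$ is covered by theorem 6.1 with regular $\lambda$, or by theorem 6.2, fact (T3) applies. The local attractor of the untruncated equation is Morse–Smale, with the same connection graph. This remains true under sufficiently small perturbations which break the permutation symmetry.

Now consider the oscillators
$$\dot z_n=\big(1-(1+\mathrm i\gamma)|z_n|^2\big)z_n+\beta\,(\langle z\rangle-z_n),\qquad z_n\in\mathbb C .$$
After elimination of the common phase, the coefficients on the attracting center manifold are computed in [FHKK, section 7]. According to that computation, $k_1=k_2=0$ and $k_4/k_3=c$ at the *cluster singularity*
$$\gamma=\frac{2c+3}{\sqrt3},\qquad \beta=c+1-\mathrm i\,\frac{c+3}{\sqrt3},$$
and $k_3<0$ there for $c>-1$. See also [KHK].

Theorem 6.1 therefore covers
$$\tfrac34\sqrt3\le\gamma\le\tfrac54\sqrt3 .$$
This includes the value $\gamma=2$, or $c=\sqrt3-\frac32$, singled out in [FHKK]. For each $N$ and regular $\lambda$, and close enough to the singularity, it determines all local heteroclinic connections among the periodic cluster oscillations.

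## 8 Conclusions

For $|c|\le3/8$, the connection graph of (1.1) is now known for every $N$, outside finitely many values of $\lambda$, and it is structurally stable. For all $c$, compact arcs of the rebel flows represent direct transverse connections at large finite $N$. Transversality cannot be assumed in general, however, by theorem 6.4.

The bound $3/8$ comes from our estimates, and we do not claim that it is sharp. Theorems 6.2 and 6.4 suggest that the Morse–Smale property may hold for all $c>-1$, away from local bifurcations. That statement, and the complete connection graph outside the ranges of theorems 6.1 and 6.2, remain open.

## References

[An] S. Angenent. The Morse–Smale property for a semilinear parabolic equation. *J. Differential Equations* 62 (1986).

[BD] N. Berglund, S. Dutercq. Interface dynamics of a metastable mass-conserving spatially extended diffusion. arXiv:1508.04247.

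[BMPRS] D. Burns, G. Malajovich, C. Pugh, I. Rajapakse, S. Smale. Global analysis of the Kuramoto flow. arXiv:2605.22983.

[BS] J. M. Ball, Y. Şengül. Quasistatic nonlinear viscoelasticity and gradient flows. arXiv:1401.2715.

[Co] W. A. Coppel. *Dichotomies in Stability Theory.* Lecture Notes in Math. 629, Springer, 1978.

[DFL] J.-Y. Dai, B. Fiedler, A. López-Nieto. Transient rebellions in the Kuramoto oscillator: Morse–Smale structural stability and connection graphs of finite 2-shift type. Preprint.

[DS] A. P. S. Dias, I. Stewart. Secondary bifurcations in systems with all-to-all coupling. *Proc. R. Soc. Lond. A* 459 (2003).

[El] T. Elmhirst. *Symmetry and Emergence in Polymorphism and Sympatric Speciation.* PhD thesis, University of Warwick.

[FHKK] B. Fiedler, S. W. Haugland, F. P. Kemeth, K. Krischer. Global heteroclinic rebel dynamics among large 2-clusters in permutation equivariant systems. arXiv:2008.06944.

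[FO] G. Fusco, W. M. Oliva. Jacobi matrices and transversality. *Proc. Roy. Soc. Edinburgh A* 109 (1988).

[GS] M. Golubitsky, I. Stewart. *The Symmetry Perspective.* Birkhäuser, 2002.

[He] D. Henry. Some infinite-dimensional Morse–Smale systems defined by parabolic partial differential equations. *J. Differential Equations* 59 (1985).

[KHK] F. P. Kemeth, S. W. Haugland, K. Krischer. Cluster singularity: the unfolding of clustering behavior in globally coupled Stuart–Landau oscillators. arXiv:1807.11231.

[NP] A. Novick-Cohen, R. L. Pego. Stable patterns in a viscous diffusion equation. *Trans. Amer. Math. Soc.* 324 (1991).

[Pa] J. Palis. On Morse–Smale dynamical systems. *Topology* 8 (1969).

[Pe] R. L. Pego. Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability. *Arch. Rational Mech. Anal.* 97 (1987).

[Pm] K. J. Palmer. Exponential dichotomies and transversal homoclinic points. *J. Differential Equations* 55 (1984).

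[PP] S. Park, R. L. Pego. Convergence and non-convergence in a nonlocal gradient flow. arXiv:2308.04281.

[SBK] M. Salman, C. Bick, K. Krischer. Bifurcations of clusters and collective oscillations in networks of bistable units. arXiv:2110.15004.
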